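\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FF}{\mathscr{F}_2}
\newcommand{\EE}{\mathscr{E}_2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{On the weak continuity of the\\ subelliptic 2-Hessian operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trudinger's theorem that the 2-Hessian
operator of a system of vector fields, augmented by $\frac34$ times the
sum of the squared commutators, is weakly continuous under local $L^1$
convergence of 2-convex functions. The proof uses no potential theory
and yields a H\"older modulus of continuity. The theorem was originally
stated with an arbitrary constant in place of $\frac34$. We show that
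every other value fails, already on the Heisenberg group.
\end{abstract}

\section{Introduction}

Trudinger and Wang \cite{TW2} proved that the $k$-Hessian operator in
$\mathbb{R}^n$ is weakly continuous under local $L^1$ convergence of
$k$-convex functions. For $k=2$, Trudinger \cite{T} carried this result
over to non-commuting vector fields. Our purpose is to give an
elementary proof of his theorem, and to correct its statement.

Let $\Omega$ be a domain in $\mathbb{R}^n$ and let $X_1,\ldots,X_m$ be
smooth real vector fields in $\Omega$. For $u\in C^2(\Omega)$ we write
$Xu=(X_1u,\ldots,X_mu)$ and $X^2u=[X_iX_ju]$, and we denote by $X_s^2u$
the symmetric part of $X^2u$. Repeated indices are summed, and matrices
carry the Hilbert--Schmidt norm. The first two elementary symmetric
functions of the eigenvalues of $X_s^2u$ are
\begin{equation}
\Delta_Xu=X_iX_iu,\qquad
F_2[u]=\tfrac12\left\{(\Delta_Xu)^2-|X_s^2u|^2\right\},
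\end{equation}
and $u$ is called \emph{2-convex} when both are non-negative, that is,
when
\begin{equation}\label{cone}
|X_s^2u|\le\Delta_Xu\quad\text{in }\Omega .
\end{equation}
We also put
\begin{equation}
\EE[u]=\sum_{i<j}\left([X_i,X_j]u\right)^2,\qquad
\FF[u]=F_2[u]+\tfrac34\,\EE[u].
\end{equation}

As in \cite{T}, an operator $\mathscr{G}$ is called \emph{weakly
continuous}, from $L^1_{loc}(\Omega)$ to the space $M_{loc}(\Omega)$ of
locally finite measures, if for each subdomain
$\Omega'\subset\subset\Omega$, each $\eta\in C_0^0(\Omega')$ and each
$\epsilon>0$ there is $\delta_0>0$ such that
\begin{equation}
\left|\int_\Omega\eta\left(\mathscr{G}[u]-\mathscr{G}[v]\right)\right|
<\epsilon
\end{equation}
for all 2-convex $u,v$ with
\begin{equation}\label{close}
\int_{\Omega'}|u-v|<\delta_0,\qquad\int_{\Omega'}|u+v|<1 .
\end{equation}
The assumptions on the vector fields are also those of \cite{T}:
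\begin{enumerate}
\item\label{h1} $X_i^*=-X_i$ for each $i$, or equivalently each $X_i$ is
divergence free;
\item\label{h2} the $X_i$ and their iterated commutators span
$\mathbb{R}^n$ at every point (H\"ormander's condition);
\item\label{h3} $[X_i,[X_i,X_j]]=0$ for each fixed pair $i,j$.
\end{enumerate}

\begin{thm}\label{main}
Under conditions \ref{h1} to \ref{h3}, the operator $\FF$ is weakly
continuous on 2-convex functions, from $L^1_{loc}(\Omega)$ to
$M_{loc}(\Omega)$. Moreover, for each $\Omega'\subset\subset\Omega$
there are constants $\sigma\in(0,1)$ and $C$, depending only on $X$,
$\Omega'$ and $\Omega$, such that
\begin{equation}\label{holder}
\left|\int_\Omega\eta\left(\FF[u]-\FF[v]\right)\right|
\le C\,\|\eta\|_{C^2}\,\delta^{\sigma}K^{2-\sigma}
\end{equation}
for all $\eta\in C_0^\infty(\Omega')$ and all 2-convex
$u,v\in C^2(\Omega)\cap L^1(\Omega)$, where
\begin{equation}\label{dK}
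\delta=\int_\Omega|u-v|,\qquad K=\int_\Omega\left(|u|+|v|\right).
\end{equation}
\end{thm}

Theorem 1.1 of \cite{T} asserts weak continuity with an arbitrary
constant $\alpha$ as the coefficient of the commutator term. The proof
given there treats only $\alpha=\frac34$, and for the remaining values
the assertion is false. To see this it suffices to consider the
Heisenberg group $\mathbb{H}^1$, whose vector fields
\begin{equation}\label{heis}
X_1=D_1-\tfrac12x_2D_3,\qquad X_2=D_2+\tfrac12x_1D_3
\end{equation}
have commutator $D_3$ and satisfy \ref{h1} to \ref{h3}.

\begin{thm}\label{sharp}
For the vector fields \eqref{heis}, any domain
$\Omega\subset\mathbb{R}^3$ and any $\alpha\ne\frac34$, the operator
$F_2+\alpha\EE$ is not weakly continuous. Continuity fails even along a
uniformly convergent sequence of smooth 2-convex functions.
\end{thm}

Thus Theorem \ref{main} is the theorem of \cite{T}, under its original
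hypotheses, for the only constant for which it is true.

The operator $\FF$ was introduced on the Heisenberg groups by
Guti\'errez and Montanari \cite{GM1}, \cite{GM2}, who proved its weak
continuity under local uniform convergence. For related integral
formulae in Carnot groups see \cite{DGNT}, \cite{G}. Trudinger and Zhang
\cite{TZ} treat the higher Hessian operators on the Heisenberg groups,
again under local uniform convergence. For $L^1$ convergence and
non-commuting fields, the only earlier proof known to us is that of
\cite{T}. It shows that 2-convex functions are subharmonic for a range
of subelliptic $p$-Laplacians, and then takes a gradient estimate from
the nonlinear potential theory of those operators
\cite[Lemma 3.9]{TW4}. The Sobolev inequality and truncations of $u-v$
complete the argument.

Our main observation is that the $X$-gradient of $|Xu|^2$ is controlled,
locally in $L^1$, by $|Xu|^2$ itself. One application of a Sobolev
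inequality then bounds $Xu$ in $L^q$ for some $q>2$, and this replaces
the potential theory. The truncations are also unnecessary, because we
write $\FF[u]-\FF[v]$ in a form where $u-v$ enters only through its
gradient. The sole result quoted in the proof is the Sobolev inequality
\eqref{sob}. We need it only with a crude exponent, and in that form we
include its proof.

Section 2 contains the formula for $\FF[u]-\FF[v]$ and Section 3 the
gradient estimates. Both theorems are proved in Section 4. In Section 5
we record the consequences for non-smooth functions.

\section{Divergence structure}

The linearization of $\FF$ has the coefficients
\begin{equation}
\FF^{ij}[u]=\delta_{ij}\Delta_Xu+X_iX_ju-2X_jX_iu .
\end{equation}
For smooth $u$, condition \ref{h3} gives the identity of \cite{GM1},
\cite{GM2}, \cite{T},
\begin{equation}\label{div}
\begin{split}
X_i\FF^{ij}[u]&=(X_jX_iX_i+X_iX_iX_j-2X_iX_jX_i)u\\
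&=[X_i,[X_i,X_j]]u=0 .
\end{split}
\end{equation}
Splitting $X^2u$ and $X^2v$ into symmetric and antisymmetric parts, we
also find
\begin{equation}
\begin{split}
B(u,v)&:=\FF^{ij}[u]\,X_iX_jv\\
&\phantom{:}=\Delta_Xu\,\Delta_Xv-\langle X_s^2u,X_s^2v\rangle
+\tfrac34\,[X_i,X_j]u\,[X_i,X_j]v .
\end{split}
\end{equation}
Hence $B$ is symmetric and bilinear, and $B(u,u)=2\FF[u]$.

\begin{lem}\label{identity}
Assume \ref{h1} and \ref{h3}. Let $u,v\in C^2(\Omega)$ and put $z=u+v$,
$w=u-v$. Then for any $\eta\in C_0^\infty(\Omega)$,
\begin{equation}\label{id}
2\int_\Omega\eta\left(\FF[u]-\FF[v]\right)
=\int_\Omega\left\{3\,[X_i,X_j]z\,X_j\eta
-\FF^{ij}[\eta]\,X_jz\right\}X_iw .
\end{equation}
\end{lem}

\begin{proof}
Neither side involves more than two derivatives, so after mollification
we may take $u$ and $v$ smooth. By \ref{h1} and \eqref{div},
\[
\int_\Omega f\,B(g,h)=-\int_\Omega\FF^{ij}[g]\,X_if\,X_jh
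\]
for smooth $f,g,h$, one of which has compact support. In particular,
\begin{align*}
\int_\Omega\eta\,B(z,w)-\int_\Omega w\,B(z,\eta)
&=\int_\Omega\left(\FF^{ij}[z]-\FF^{ji}[z]\right)X_iw\,X_j\eta,\\
\int_\Omega w\,B(\eta,z)&=-\int_\Omega\FF^{ij}[\eta]\,X_iw\,X_jz .
\end{align*}
Add these equations and use the symmetry of $B$. Since
$B(z,w)=2(\FF[u]-\FF[v])$ and $\FF^{ij}[z]-\FF^{ji}[z]=3[X_i,X_j]z$, the
result is \eqref{id}.
\end{proof}

Formula \eqref{id} takes the computation in \cite[(4.6)]{T} one
integration by parts further. For $X_i=D_i$ and $v=0$ it is the familiar
very weak form of the 2-Hessian; compare \cite{I}.

\section{Gradient estimates}

Throughout this section we assume \ref{h1} to \ref{h3}. The functions
$u,v\in C^2(\Omega)\cap L^1(\Omega)$ are 2-convex, and $\delta$, $K$ are
given by \eqref{dK}. Constants $C$ may depend on $X$ and on the domains,
cut-off functions and exponents chosen, but never on $u$ or $v$. We
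begin with Landau's classical interpolation inequality, applied along
integral curves.

\begin{lem}\label{landau}
For any $\Omega'\subset\subset\Omega$,
\begin{equation}\label{L1}
\int_{\Omega'}|X(u-v)|\le C(\delta K)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $w=u-v$. We may suppose $\delta>0$. Choose
$\Omega'\subset\subset\Omega''\subset\subset\Omega$ and a non-negative
$\chi\in C_0^\infty(\Omega)$ equal to $1$ in $\Omega''$. Let $Y$ be one
of the $X_i$. Since $Y^2w$ is a diagonal entry of $X_s^2u-X_s^2v$, we
have by \eqref{cone}
\[
\int_{\Omega''}|Y^2w|\le\int_\Omega\chi\,\Delta_X(u+v)
=\int_\Omega(u+v)\,\Delta_X\chi\le CK .
\]
The flow $\Phi_t$ of $Y$ preserves Lebesgue measure, by \ref{h1}, and
there is $h_0>0$ such that $\Phi_t(\Omega')\subset\Omega''$ for
$0\le t\le h_0$. For $0<h\le h_0$, Taylor's formula
\[
h\,Yw=w\circ\Phi_h-w-\int_0^h(h-t)\,(Y^2w)\circ\Phi_t\,dt
\]
therefore gives $\int_{\Omega'}|Yw|\le2\delta/h+CKh$. As $\delta\le K$,
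we may take $h=h_0(\delta/K)^{1/2}$.
\end{proof}

Next we estimate second derivatives in terms of $|Xu|^2$. The absorption
of the commutators below is adapted from \cite[Lemma 4.1]{T}. Inequality
\eqref{three} is the case $p=3$ of the $p$-Laplacian inequality of
\cite{TW2} and \cite[(3.15)]{T}.

\begin{lem}\label{energy}
Let $\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$, let $Q\ge2$ be
an integer, and put $J=\int_\Omega\zeta^Q|Xu|^2$. Then
\begin{equation}\label{en}
\int_\Omega\zeta^{Q+2}\FF[u]\le CJ,\qquad
\int_\Omega\zeta^{Q+1}|Xu|\,|X^2u|\le CJ .
\end{equation}
\end{lem}

\begin{proof}
Call the first integral $I$. Since $F_2[u]\ge0$, we have
$\EE[u]\le\frac43\FF[u]$, and so
\begin{equation}\label{comm}
\int_\Omega\zeta^{Q+1}|Xu|\,\EE[u]^{1/2}\le C(IJ)^{1/2}.
\end{equation}
Lemma \ref{identity}, with $v=0$ and $\eta=\zeta^{Q+2}$, now gives
$I\le C(IJ)^{1/2}+CJ$. Hence $I\le CJ$.

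Let $\lambda$ be an eigenvalue of $X_s^2u$ and write $\tau=\Delta_Xu$.
The other $m-1$ eigenvalues have sum $\tau-\lambda$, and by \eqref{cone}
the sum of their squares is at most $\tau^2-\lambda^2$. Thus
$(\tau-\lambda)^2\le(m-1)(\tau^2-\lambda^2)$. Dividing by $\tau-\lambda$
if $\lambda<\tau$, we get $\tau+\lambda\ge2\tau/m$, which is also true
if $\lambda=\tau$. Consequently the $C^1$ vector function $|Xu|Xu$
satisfies
\begin{equation}\label{three}
X_i\left(|Xu|X_iu\right)
=|Xu|\left\{\Delta_Xu+\frac{X_iu\,X_ju}{|Xu|^2}X_iX_ju\right\}
\ge\frac2m\,|Xu|\,\Delta_Xu ,
\end{equation}
all three members being zero where $Xu=0$. Multiplying by $\zeta^{Q+1}$
and integrating by parts, we obtain
\[
\int_\Omega\zeta^{Q+1}|Xu|\,\Delta_Xu\le CJ .
\]
Together with \eqref{comm} this proves the second estimate, because
$|X^2u|\le\Delta_Xu+\EE[u]^{1/2}$ by \eqref{cone}.
\end{proof}

Condition \ref{h2} enters only through the Sobolev inequality (see
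\cite{CDG}, \cite[Corollary 1]{Y}, or the remark below): \emph{for each
compact $E\subset\Omega$ there are an integer $Q\ge2$ and a constant $C$
such that}
\begin{equation}\label{sob}
\|f\|_{L^{Q/(Q-1)}(\Omega)}\le C\int_\Omega\left(|Xf|+|f|\right)
\end{equation}
\emph{for all $f\in C^1(\Omega)$ supported in $E$.}

\begin{thm}\label{grad}
For any $\Omega'\subset\subset\Omega$ there is an integer $Q\ge2$,
depending only on $X$, $\Omega'$ and $\Omega$, such that, with
$q=2Q/(Q-1)$,
\begin{equation}\label{Lq}
\|Xu\|_{L^q(\Omega')}^2+\int_{\Omega'}\FF[u]
\le C\left(\int_\Omega|u|\right)^2 .
\end{equation}
\end{thm}

\begin{proof}
In Lemma \ref{energy} take $\zeta=1$ on $\Omega'$, and take $Q$ from
\eqref{sob} with $E=\supp\zeta$. The function $f=\zeta^{Q+1}|Xu|^2$
satisfies
\[
|Xf|+|f|\le C\zeta^Q|Xu|^2+2\zeta^{Q+1}|Xu|\,|X^2u| .
\]
By \eqref{en} and \eqref{sob} we have $\|f\|_{L^{Q/(Q-1)}}\le CJ$. In
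view of \eqref{en}, the left side of \eqref{Lq} is therefore at most
$CJ$. On the other hand, H\"older's inequality with exponents
$\frac{Q+1}{Q-1}$ and $\frac{Q+1}2$ gives
\[
J=\int_Ef^{\frac Q{Q+1}}\,|Xu|^{\frac2{Q+1}}
\le(CJ)^{\frac Q{Q+1}}\left(\int_E|Xu|\right)^{\frac2{Q+1}} .
\]
As $J$ is finite, it follows that $J\le C(\int_E|Xu|)^2$. Finally
$\int_E|Xu|\le C\int_\Omega|u|$, by Lemma \ref{landau} with $v=0$.
\end{proof}

\noindent\textbf{Remark.} Since the value of $Q$ is immaterial,
\eqref{sob} needs no subelliptic theory. For completeness we derive it
from the standard approximation of commutators by products of flows, as
used in \cite{H}, \cite{NSW}.

If $Y$ is an iterated commutator of length $l$, there is a product
$P(s)$ of a fixed number of flows $\exp(\pm sX_i)$ with
$P(s)x=x+s^lY(x)+O(s^{l+1})$. This follows by induction, a group
commutator of $\exp(sX_i)$ and $P(s)$ serving for $[X_i,Y]$. As $P(s)x$
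is smooth in $(s,x)$, the map $P(t^{1/l})x$ is $C^1$ in $(t,x)$ for
$t\ge0$, with $t$-derivative $Y(x)$ at $t=0$. Given $x_0\in E$, choose
$n$ commutators, of lengths $l_1,\ldots,l_n\le d$, which are independent
at $x_0$, and put
\[
\Psi_t=P_1(t_1^{1/l_1})\circ\cdots\circ P_n(t_n^{1/l_n}),\qquad
f_r=r^{-n}\int_{[0,r]^n}f\circ\Psi_t\,dt .
\]
Normalize $f$ so that $\int_\Omega(|Xf|+|f|)=1$. For small $r$, and $x$
in a small neighbourhood $U$ of $x_0$, the derivative of
$t\mapsto\Psi_tx$ on $[0,r]^n$ is uniformly close to a fixed invertible
matrix. This map is then injective, with Jacobian bounded away from
zero, so that $|f_r|\le C_0r^{-n}$ in $U$. Also the flows preserve
measure, so differentiating along each of them in turn gives
$\int_U|f-f_r|\le Cr^{1/d}$. At points of $U$ where
$|f|>\lambda:=2C_0r^{-n}$ we have $|f|\le2|f-f_r|$. Hence
\[
\int_{U\cap\{|f|>\lambda\}}|f|\le\min\left\{1,C\lambda^{-1/(nd)}\right\},
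\]
first for large $\lambda$ and then, after increasing $C$, for all
$\lambda>0$. Multiplying by $\lambda^{\beta-1}$ and integrating in
$\lambda$, we get $\int_U|f|^{1+\beta}\le C$ for $0<\beta<1/(nd)$. A
finite covering of $E$ now yields \eqref{sob} for all large $Q$.

\section{Weak continuity}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w=u-v$, and take $Q$ and $q$ from Theorem \ref{grad}. By H\"older's
inequality, \eqref{L1} and \eqref{Lq},
\begin{equation}\label{L2}
\|Xw\|_{L^2(\Omega')}
\le\|Xw\|_{L^1(\Omega')}^{\frac1{Q+1}}\,
\|Xw\|_{L^q(\Omega')}^{\frac Q{Q+1}}
\le C\delta^\sigma K^{1-\sigma},
\end{equation}
where $\sigma=1/(2Q+2)$. Since $\EE\le\frac43\FF$ on 2-convex functions,
\eqref{Lq} also shows that the expression in braces in \eqref{id} has
$L^2$ norm at most $C\|\eta\|_{C^2}K$. The Schwarz inequality then gives
\eqref{holder}.

Now let $\eta\in C_0^0(\Omega')$, and let $u,v$ be 2-convex and satisfy
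\eqref{close} with $\delta_0\le1$, so that
$\int_{\Omega'}(|u|+|v|)\le2$. Fix a subdomain
$\Omega''\subset\subset\Omega'$ containing $\supp\eta$, and apply
\eqref{holder} and \eqref{Lq} to the pair $\Omega''$, $\Omega'$. For
every $\tilde\eta\in C_0^\infty(\Omega'')$ we obtain
\[
\left|\int_\Omega\eta\left(\FF[u]-\FF[v]\right)\right|
\le C\sup|\eta-\tilde\eta|+C\|\tilde\eta\|_{C^2}\,\delta_0^\sigma .
\]
Choosing first $\tilde\eta$ and then $\delta_0$, we make the right side
less than $\epsilon$.
\end{proof}

To exclude the other constants we use the usual test for weak
continuity in compensated compactness, namely a rapidly oscillating
perturbation. Here the oscillation must be adapted to the vector fields,
and we take a series of the Weil--Brezin type familiar from harmonic
analysis on $\mathbb{H}^1$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\psi\in C_0^\infty(0,1)$ with $\int\psi^2=2$, and define a smooth
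bounded function on $\mathbb{R}^3$ by
\begin{equation}
\varphi(x)=\sum_{k\in\mathbb{Z}}\psi(x_1-k)\cos\theta_k,\qquad
\theta_k=x_3+\tfrac12x_1x_2-kx_2 .
\end{equation}
The terms have disjoint supports. On functions of $t=x_1-k$ and
$\theta=\theta_k$, the fields $X_1$ and $X_2$ act as $\partial_t$ and
$t\,\partial_\theta$. As $0<t<1$ on the support of the $k$th term,
$M=\sup|X_s^2\varphi|$ is finite. For $h>0$ put
$T_hx=(x_1/h,\,x_2/h,\,x_3/h^2)$ and
\[
u=\tfrac12M(x_1^2+x_2^2),\qquad u_h=u+h^2\,\varphi\circ T_h .
\]
Since $X_i(g\circ T_h)=h^{-1}(X_ig)\circ T_h$, the matrix
$X_s^2u_h=MI+(X_s^2\varphi)\circ T_h$ is non-negative. Thus $u$ and
$u_h$ are 2-convex, and $u_h\to u$ uniformly as $h\to0$.

Now $\EE[u]=0$, while
\[
\EE[u_h]=(D_3u_h)^2
=\frac12\sum_k\psi^2(x_1/h-k)\left\{1-\cos(2\theta_k\circ T_h)\right\}.
\]
Multiply by $\eta\in C_0^\infty(\Omega)$ and integrate. The cosine terms
contribute $O(h^2)$, by an integration by parts in $x_3$. The remaining
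sum is a bounded function of $x_1$, with period $h$ and mean value $1$.
Therefore
\begin{equation}\label{defect}
\int_\Omega\eta\,\EE[u_h]\longrightarrow\int_\Omega\eta .
\end{equation}
Writing $F_2+\alpha\EE=\FF+(\alpha-\frac34)\EE$ and using Theorem
\ref{main}, we conclude that
\begin{equation}\label{fail}
\int_\Omega\eta\left\{(F_2+\alpha\EE)[u_h]-(F_2+\alpha\EE)[u]\right\}
\longrightarrow\left(\alpha-\tfrac34\right)\int_\Omega\eta .
\end{equation}
The limit is non-zero if $\alpha\ne\frac34$ and $\int\eta\ne0$. As the
operators are quadratic, the normalization in \eqref{close} is met by
multiplying $u$ and $u_h$ by a small positive constant.
\end{proof}

\noindent\textbf{Remark.} Even without Theorem \ref{main},
\eqref{defect} shows that at most one value of $\alpha$ is possible on
$\mathbb{H}^1$. In the statement in \cite{T} the commutator term is
printed as $\sum_{i<j}[X_i,X_j]^2u$, and we have read it as $\EE[u]$, in
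accordance with Section 4 of that paper. If it is read as a linear
second order operator, it passes to the limit in distributions. The
assertion then fails for every $\alpha$, by \eqref{fail} with
$\alpha=0$.

For particular systems all values of $\alpha$ are admissible. This is so
if each $[X_i,X_j]$ is a combination of $X_1,\ldots,X_m$ with locally
bounded coefficients, since $\EE[u]$ is then a quadratic form in $Xu$
and \eqref{L2} applies.

\section{General 2-convex functions}

Assume \ref{h1} to \ref{h3}. Following \cite{T}, let $\phi^2(\Omega)$
consist of those $u\in L^1_{loc}(\Omega)$ which, in each
$\Omega'\subset\subset\Omega$, are $L^1_{loc}$ limits of 2-convex
functions $u_k\in C^2(\Omega')$. By Theorem \ref{main}, the measures
$\FF[u_k]\,dx$ converge weakly, to a limit independent of the sequence.
These limits define a non-negative Radon measure $\nu[u]$ in $\Omega$.
The estimates \eqref{holder} and \eqref{Lq}, applied in relatively
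compact subdomains, pass to the limit. Hence $\nu$ is weakly continuous
on $\phi^2(\Omega)$, and the distributions $[X_i,X_j]u$ lie in
$L^2_{loc}(\Omega)$, with norms controlled by local $L^1$ norms of $u$.

The operator $F_2$ itself may then be extended by setting
\begin{equation}
\mu_2[u]=\nu[u]-\tfrac34\,\EE[u]\,dx .
\end{equation}
If $u_k,u\in\phi^2(\Omega)$ and $u_k\to u$ in $L^1_{loc}(\Omega)$, the
commutators converge weakly in $L^2_{loc}(\Omega)$. The lower
semicontinuity of the $L^2$ norm therefore gives
\begin{equation}\label{usc}
\limsup_{k\to\infty}\int_\Omega\eta\,d\mu_2[u_k]
\le\int_\Omega\eta\,d\mu_2[u]
\end{equation}
for non-negative $\eta\in C_0^0(\Omega)$. Applying this locally to $C^2$
approximations, we see that $\mu_2[u]\ge0$. By \eqref{fail}, the
inequality \eqref{usc} can be strict. It takes the place of the weak
continuity of $\mu_2$ stated in \cite[Section 5]{T}.

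\end{document}
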